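\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{framed}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\clip}[1]{\left\langle #1\right\rangle}
\newcommand{\Scarf}{\textnormal{\textsc{Scarf}}}
\newcommand{\EOL}{\textnormal{\textsc{End Of The Line}}}
\newcommand{\Clip}{\textnormal{\textsc{Clipped System}}}

\title{A Short Proof that Scarf's Lemma is PPAD-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The search problem \Scarf{} attached to Scarf's lemma is known to be \textbf{PPAD}-complete. Earlier hardness proofs rest on the hardness of a Brouwer or Sperner problem, which is obtained by routing paths through a grid. We give a short proof that starts from the definition of \textbf{PPAD} and uses no earlier hardness result. One formula replaces the routing: the direction at a point of the unit square is read from the area of the adjacency matrix lying below and to the left of that point. Three rows of a Scarf instance then suffice for each equation of the resulting fixed point problem. Membership is proved in full, using the sign of one determinant. The hardness of strong fractional kernels and of fractional stable paths follows as well.

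\medskip
\noindent\textbf{Keywords}: fixed points, fractional kernels, fractional stable paths, PPAD-completeness, Scarf's lemma.
\end{abstract}

\section{Introduction}

Many stability problems that may lack an integral solution always have a fractional one. Kernels in clique-acyclic digraphs \cite{AH} and stable paths in networks \cite{HW} are two examples. In both, existence comes from a lemma that Scarf \cite{Scarf} proved for cooperative games. Kintali \cite{Kintali} and Kintali, Poplawski, Rajaraman, Sundaram and Teng \cite{KPRST} determined the complexity of finding the object that this lemma promises. This paper gives a simpler, self-contained proof of their theorem.

\subsection{Scarf's Lemma}

Write $[n]=\{1,\dots,n\}$. An \emph{instance} consists of rational $m\times n$ matrices $B$ and $C$, with $m<n$, and a rational vector $b\ge0$ of length $m$, such that
\begin{itemize}
\item the first $m$ columns of $B$ form the identity matrix;
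\item the set $\{\alpha\ge 0: B\alpha=b\}$ is bounded;
\item $c_{ii}\le c_{ik}\le c_{ij}$ for all distinct $i,j\in[m]$ and all $k>m$.
\end{itemize}
Scarf's lemma says that the following problem always has a solution.

\begin{framed}
\noindent\Scarf{}: Given an instance, find a set $J\subseteq[n]$ of size $m$ and a vector $\alpha\ge0$, supported on $J$, such that $B\alpha=b$ and every column $k$ has a row $i$ with $c_{ik}\le c_{ij}$ for all $j\in J$.
\end{framed}

Our hardness proof reads only $\alpha$, so it makes no difference whether $J$ is part of the output.

\subsection{PPAD}

We write $X\le_P Y$ if there are two polynomial-time maps, the first taking instances of $X$ to instances of $Y$, and the second taking any solution of the new instance back to a solution of the old one. The class PPAD \cite{Pap} consists of the total search problems $X$ with $X\le_P\EOL$.

\begin{framed}
\noindent\EOL{}: Let $N=2^r$. Given Boolean circuits for maps $S,P$ from $\{0,\dots,N-1\}$ to itself with $P(0)=0\ne S(0)$, find an \emph{end}: a number $u$ with $P(S(u))\ne u$, or a number $u\neq0$ with $S(P(u))\ne u$.
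\end{framed}

\begin{theorem}[\cite{Kintali,KPRST}]\label{thm:main}
\Scarf{} is PPAD-complete.
\end{theorem}

\subsection{Related Work and Our Contributions}

The hardness argument in \cite{Kintali} passes from three-dimensional Brouwer through two kernel problems, and the one in \cite{KPRST} passes through preference games. Both use the reduction from \EOL{} to Brouwer and the circuit simulation of Daskalakis, Goldberg and Papadimitriou \cite{DGP}. Hardness was later proved for restricted hypergraph matching instances \cite{IK,Csaji22}. Most recently Cs\'aji \cite{Csaji26} did so with small gadgets for \textsc{Pure-Circuit}, whose own hardness is derived from a Sperner problem \cite{DFHM}. Underneath these proofs lies a geometric construction that lays out the \EOL{} graph as paths in a grid and colours their surroundings \cite{Pap,DGP}. Its planar form, due to Chen and Deng \cite{CD}, must also remove crossings.

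We simplify the proof in two places. First, the geometric construction is replaced by formula~\eqref{eq:theta}. There are no paths to route and no turns or crossings to examine; one evaluates the formula on the four sides of a square. Second, the intermediate games and their gadgets are replaced by a single three-row encoding (Lemma~\ref{lem:encode}). We have not seen either device in the literature.

The remaining ideas are known, and we include their proofs. Extracting bits at several nearby points, so that the correct samples outweigh the faulty ones, comes from \cite{DGP,CDT}. Mehta \cite{Mehta} did this in the plane with exact arithmetic and clipped feedback, and Mackenzie and Suzuki \cite{MS} use a three-sample variant. Labellings with one bit per coordinate appear in \cite{DSZ,DFHM}, and in the plane in \cite{HLN}. For membership we follow Scarf's path \cite{Scarf,AH}. Orienting such paths by determinants is due to Shapley \cite{Shapley} and Todd \cite{Todd}. Where \cite{Kintali} appeals to Todd's general theory, we write down the sign and check it directly.

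\section{Clipped Systems}

For a real number $t$, let $\clip{t}=\min(1,\max(0,t))$. We use one intermediate problem, a form of the piecewise linear fixed point problem of Etessami and Yannakakis \cite{EY}.

\begin{framed}
\noindent\Clip{}: Given affine functions $L_1,\dots,L_s$ of $s$ variables, with integer coefficients in binary, find a rational $z\in[0,1]^s$ with $z_k=\clip{L_k(z)}$ for every $k$.
\end{framed}

\subsection{Our Approach}

Section~\ref{sec:member} proves $\Clip\le_P\Scarf\le_P\EOL$. Section~\ref{sec:hard} closes the cycle with $\EOL\le_P\Clip$, which gives Theorem~\ref{thm:main}. Section~\ref{sec:related} treats kernels and stable paths and is not needed for the theorem.

The last reduction rests on a counting argument. No arc enters vertex $0$, so we may delete its row from the adjacency matrix. This leaves $N$ columns and $N-1$ rows, each with at most one nonzero entry. Some column is therefore empty, and any empty row or column is an end. We turn this matrix into a continuous field of directions on the square that can point outward only at an empty row or column. A clipped system then finds a place where it does.

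\section{Reductions to \textsc{End Of The Line}}\label{sec:member}

\begin{lemma}\label{lem:encode}
$\Clip\le_P\Scarf$.
\end{lemma}

\begin{proof}
Choose an integer $R$ larger than the sum of the absolute values of all coefficients, including constant terms. Then $R+L_k(z)>0$ on $[0,1]^s$. For each $k$ take nonnegative variables $z_k,w_k$, three slack variables, and the following three rows.
\[
\begin{array}{rcl@{\qquad\qquad}l}
\multicolumn{3}{c}{\text{row of }B\alpha=b}&\text{entries of }C\\[3pt]
\text{slack}+w_k&=&R&\text{slack}:0,\quad w_k:1\\
\text{slack}+z_k&=&1&\text{slack}:0,\quad z_k:1\\
\text{slack}+z_k+w_k&=&R+L_k(z)&\text{slack}:0,\quad z_k:1,\quad w_k:2
\end{array}
\]
All other entries of $C$ equal $3$. To obtain $B$ and $b$, list the slacks first and move the linear part of $L_k$ to the left. Then $b>0$, the feasible set is bounded, and $C$ has the required form.

Take a solution. For each variable there is a row in which its $C$-entry is at most that of every variable with a positive value. Consider such a row for $z_k$ or $w_k$. Its slack has entry $0$, so the slack vanishes. Its right side in the table is positive, so some variable on its left side is positive, and that variable has entry at most $2$. Hence our variable also has entry at most $2$, that is, it appears on the left side.

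For $w_k$, the row is the first or the third of its group. If it is the third, then $z_k=0$, because $z_k$ has a smaller entry. So one of the bounds $w_k\le R$ and $w_k\le R+L_k(z)$ is attained, and
\[
w_k=R+\min(0,L_k(z)).
\]
For $z_k$, the row is the second or the third. So one of the bounds $z_k\le1$ and $z_k\le R+L_k(z)-w_k=\max(0,L_k(z))$ is attained. Thus $z_k=\clip{L_k(z)}$.
\end{proof}

We turn to membership. If $m=1$, boundedness makes all entries of $B$ positive, and a column with the largest entry of $C$ gives a solution. So assume $m\ge2$. We abbreviate $K\cup\{j\}$ to $K+j$ and $K\setminus\{j\}$ to $K-j$.

Let $B_j$ be column $j$ of $B$, and let $B_F$ be the submatrix with columns in $F$. Call an $m$-set $F$ a \emph{feasible basis} if $B_F$ is invertible and
\[
x=B_F^{-1}\bigl(b+(\varepsilon,\varepsilon^2,\dots,\varepsilon^m)^{T}\bigr)
\]
is positive for all small $\varepsilon>0$. For example, $[m]$ is a feasible basis. The entries of $x$ are polynomials in $\varepsilon$, so signs and comparisons for small $\varepsilon$ are decided in polynomial time from the lowest nonzero coefficients.

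Break the ties in row $i$ of $C$ to get a linear order $\prec_i$ on $[n]$ in which $i$ comes first and the other members of $[m]$ come last. Let $\mu_i(J)$ be the $\prec_i$-least member of $J$, and let $\mu(J)=(\mu_1(J),\dots,\mu_m(J))$. Call $J$ \emph{subordinating} if no column $k$ satisfies $k\succ_i\mu_i(J)$ for all $i$. Taking $k\in J$ shows that every member of a subordinating set $J$ occurs in the list $\mu(J)$. Letting $\varepsilon\to0$ shows that a subordinating feasible basis $J$, with $\alpha=B_J^{-1}b$ on $J$, solves \Scarf{}.

The next two lemmas are the classical pivot steps, with their effect on signs and positions recorded. Both steps take polynomial time.

\begin{lemma}\label{lem:simplex}
Let $F$ be a feasible basis and $j\notin F$. There is exactly one $k\in F$ for which $F+j-k$ is a feasible basis. Putting $B_j$ in the place of $B_k$ preserves the sign of $\det B_F$.
\end{lemma}

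\begin{proof}
Write $B_j=\sum_{i\in F}d_iB_i$. Replacing $B_k$ by $B_j$ multiplies the determinant by $d_k$. If $d_k\ne0$, the new basic solution gives $j$ the value $t=x_k/d_k$ and gives each $i\in F-k$ the value $x_i-td_i$. These values are all positive exactly when $d_k>0$ and $k$ is the strict minimizer of $x_i/d_i$ among the $i$ with $d_i>0$. Some $d_i$ is positive, since otherwise the feasible set would contain a ray. No two of the ratios are equal as polynomials, since the rows of $B_F^{-1}$ are linearly independent.
\end{proof}

Put $K_0=\{2,\dots,m\}$. This set is subordinating: each $i\in K_0$ is first in row $i$, and all other columns precede $K_0$ in row $1$.

\begin{lemma}\label{lem:ordinal}
Let $K\subseteq\{2,\dots,n\}$ be a subordinating set of size $m-1$. Call $j\notin K$ an \emph{extension} if $K+j$ is subordinating. If $K=K_0$, there is exactly one extension $j_0$, and $j_0\ne1$. Otherwise there are exactly two extensions $j,j'$, and $\mu(K+j')$ arises from $\mu(K+j)$ by renaming $j$ as $j'$ and swapping two entries.
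\end{lemma}

\begin{proof}
The list $\mu(K)$ has exactly one repetition, say in positions $p$ and $q$. For $a\in\{p,q\}$ let
\[
T_a=\{k: k\succ_i\mu_i(K)\text{ for all }i\ne a\}.
\]
Each $T_a$ is disjoint from $K$, because every member of $K$ occurs in $\mu(K)$ outside position $a$. As $K$ is subordinating, each $k\in T_a$ satisfies $k\prec_a\mu_a(K)$. In particular $T_p\cap T_q=\emptyset$.

If $j$ is the $\prec_a$-greatest member of $T_a$, then $\mu(K+j)$ is $\mu(K)$ with $j$ written in position $a$, and the choice of $j$ makes $K+j$ subordinating. Conversely, let $j$ be an extension. Then $\mu(K+j)$ has no repetition, so it is $\mu(K)$ with $j$ written in one position $a\in\{p,q\}$. Hence $j\in T_a$, and $j$ is $\prec_a$-greatest there because $K+j$ is subordinating. So each nonempty $T_a$ gives one extension and there are no others. If there are two, their lists are related as claimed.

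If $K\ne K_0$, then $K$ contains a column $k>m$. Since $a\succ_i k$ for all $i\ne a$, we have $a\in T_a$, so both sets are nonempty. If $K=K_0$, then $\mu_i(K)=i$ for $i\ge2$, so we may take $p=1$. Then $T_1=[n]\setminus K_0$, which forces $T_q=\emptyset$. The $\prec_1$-greatest member of $T_1$ is not $1$, as $n>m$.
\end{proof}

\begin{theorem}\label{thm:member}
$\Scarf\le_P\EOL$.
\end{theorem}

\begin{proof}
A \emph{state} is a pair $(K,j)$, with $|K|=m-1$, $j\notin K$ and $1\notin K+j$, such that $K+1$ is a feasible basis and $K+j$ is subordinating. The \emph{start} is $(K_0,j_0)$. The \emph{sign} of a state is the sign of the determinant whose columns are those of $B$ in the order $\mu(K+j)$, except that $B_1$ stands in the place of $B_j$. It is nonzero because $K+1$ is a basis. There are two moves.
\begin{itemize}
\item \emph{Simplex move.} Bring $j$ into $K+1$, and let $k$ be the column that leaves. If $k=1$, then $K+j$ is a solution. Otherwise go to the state $(K+j-k,\,k)$. The subordinating set is unchanged. In the determinant, $B_j$ takes the place of $B_k$ and is then swapped with $B_1$. By Lemma~\ref{lem:simplex} the sign is reversed.
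\item \emph{Ordinal move}, available at every state except the start. Let $j'$ be the other extension of $K$. If $j'=1$, then $K+1$ is a solution. Otherwise go to the state $(K,j')$. By Lemma~\ref{lem:ordinal} two columns of the determinant are swapped, so the sign is reversed.
\end{itemize}
Call a move \emph{final} if it yields a solution. By the uniqueness in the two lemmas, a move that is not final is undone by the move of the same kind. We may assume that the simplex move at the start is not final, as otherwise we already have a solution.

Encode states as bit strings of one length, with the start encoded by $0$. At states with the same sign as the start, let $S$ make the simplex move and $P$ the ordinal move. At the other states, exchange their roles. If the required move is final or unavailable, or if the input is not a state, the circuit returns its input. Then $P(0)=0\ne S(0)$. Since moves reverse the sign, $P$ undoes each move of $S$ that is not final, and vice versa. So every end is a state with a final move, and that move solves \Scarf{}.
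\end{proof}

\section{Proof of PPAD-completeness}\label{sec:hard}

Fix an instance $(S,P)$ of \EOL{}. Let $M=32N=2^d$, and let $G=\{0,\frac1M,\dots,1\}^2$. We give each point of $G$ two bits. Bit $i$ is $1$ when the point wants to increase coordinate $i$.

\begin{lemma}\label{lem:label}
There is a map $\lambda=(\lambda_1,\lambda_2):G\to\{0,1\}^2$, computable in polynomial time from $S$ and $P$, with the following properties.
\begin{enumerate}
\item[(a)] On any subset of $G$ of $\ell_\infty$-diameter at most $1/M$, one of $\lambda_1,\lambda_2$ is constant.
\item[(b)] If $q_i=0$, then $\lambda_i(q)=1$.
\item[(c)] If $q_i=1$ and $\lambda_i(q)=1$, then an end can be computed from $q$ in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the unit square into $N$ equal columns, numbered $0,\dots,N-1$ from the left, and $N-1$ equal rows, numbered $1,\dots,N-1$ from the bottom. The cell in column $u$ and row $v$ is \emph{black} if $S(u)=v$ and $P(v)=u$. Each row and each column has at most one black cell, which can be found using $P$ and $S$.

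\emph{The number of a row or column with no black cell is an end.} Indeed, if $v\ne0$ is not an end, then $(P(v),v)$ is black. If $u$ is not an end, then $P(S(u))=u$. This excludes $S(u)=0$, because $P(0)=0\neq S(0)$, and so $(u,S(u))$ is black.

Let $A(x,y)$ be the black area inside $[0,x]\times[0,y]$, measured in cells:
\[
A(x,y)=\sum_{(u,v)\text{ black}}\clip{Nx-u}\clip{(N-1)y-(v-1)}.
\]
Define an angle, measured in full turns, by
\begin{equation}\label{eq:theta}
\theta(x,y)=\frac18+\frac{x-y}{4}+\Bigl(N-\frac12\Bigr)xy-A(x,y).
\end{equation}
Set $\lambda_1=1$ exactly when $\cos2\pi\theta>0$, and $\lambda_2=1$ exactly when $\sin2\pi\theta>0$.

Choose a column and a row that contain $(x,y)$. A black cell outside both contributes $0$ or $1$ to $A(x,y)$. So $\theta$ modulo $1$ depends on at most two black cells and can be computed in polynomial time. Comparing it with the multiples of $\frac14$ gives $\lambda$.

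Both $A$ and the polynomial part of \eqref{eq:theta} are $N$-Lipschitz in each variable. For $A$, this holds because each row and column has at most one black cell. On a set as in (a), the values of $\theta$ therefore lie in an interval of length $4N/M=\frac18$. This interval contains at most one multiple of $\frac14$, so one of $\cos2\pi\theta$ and $\sin2\pi\theta$ has no zero on it. This proves (a).

On the left and bottom sides, $A=0$. On the right side, $A\equiv(N-1)y\pmod 1$ if the chosen row has a black cell. On the top side, $A\equiv Nx\pmod 1$ if the chosen column has one. Under these conditions \eqref{eq:theta} gives the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{side}&\theta\text{ modulo }1&\text{label}\\\hline
x=0&\frac18-\frac y4\in[-\frac18,\frac18]&\lambda_1=1\\
y=0&\frac18+\frac x4\in[\frac18,\frac38]&\lambda_2=1\\
x=1&\frac38+\frac y4\in[\frac38,\frac58]&\lambda_1=0\\
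y=1&-\frac18-\frac x4\in[-\frac38,-\frac18]&\lambda_2=0
\end{array}
\]
The first two lines give (b). The last two show that in the situation of (c), the chosen row or column has no black cell, so its number is an end.
\end{proof}

\begin{theorem}\label{thm:hard}
$\EOL\le_P\Clip$.
\end{theorem}

\begin{proof}
Build a Boolean circuit of NOR gates that computes $\lambda(q)$ from the $(d+1)$-bit integers $Mq_1$ and $Mq_2$. The system has two variables $p_1,p_2$ for a point of the square. For each $t\in\{0,1,2,3,4\}$, it has variables for the bits of a sample near that point:
\begin{equation}\label{eq:bits}
\beta_{t,i,\ell}=\Bigl\langle 5\Bigl(Mp_i+\frac t5-2^\ell-\sum_{h=\ell+1}^{d}2^h\beta_{t,i,h}\Bigr)\Bigr\rangle
\qquad(i=1,2;\ \ 0\le\ell\le d).
\end{equation}
For each $t$, these bits feed a copy of the circuit, in which a gate with inputs $x,y$ is a new variable equal to $\clip{1-x-y}$. Call the outputs of this copy $o_{t,1}$ and $o_{t,2}$. The last two equations are
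\begin{equation}\label{eq:feedback}
p_i=\Bigl\langle p_i+\sum_{t=0}^4(2o_{t,i}-1)\Bigr\rangle\qquad(i=1,2).
\end{equation}
The system has integer coefficients and is built in polynomial time.

Given a solution, define five samples $q^t\in G$ by $Mq^t_i=\lfloor Mp_i+t/5\rfloor$. They have $\ell_\infty$-diameter at most $1/M$, and $q^t_i=p_i$ whenever $p_i\in\{0,1\}$. Call $t$ \emph{good} if $Mp_i+t/5$ has fractional part at least $\frac15$ for both $i$. Each $i$ rules out exactly one $t$, so at least three values of $t$ are good.

Let $t$ be good. We claim that $\beta_{t,i,\ell}$ is bit $\ell$ of $Mq^t_i$, and argue by downward induction on $\ell$. If the higher bits are correct, the quantity in parentheses in \eqref{eq:bits} is at least $\frac15$ when bit $\ell$ is $1$, and is negative when bit $\ell$ is $0$. This proves the claim. Copy $t$ of the circuit thus has the correct Boolean inputs, so $o_{t,i}=\lambda_i(q^t)$.

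By Lemma~\ref{lem:label}(a), some $\lambda_i$ is constant on the samples. The good samples contribute at least three equal terms $\pm1$ to the sum in \eqref{eq:feedback}, and the other terms lie in $[-1,1]$. If the constant were $0$, the sum would be at most $-1$. Then $q_i^t=p_i=0$, contradicting (b). So the constant is $1$, the sum is at least $1$, and $q^t_i=p_i=1$. Now (c), applied to $q^0$, gives an end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:hard} and Lemma~\ref{lem:encode} give hardness, and Theorem~\ref{thm:member} gives membership.
\end{proof}

\section{Kernels and Fractional Stable Paths}\label{sec:related}

The hardness of these two problems, also announced in \cite{Kintali}, follows from a normal form for clipped systems. The arithmetic in the next lemma is essentially that of \cite{Kintali,KPRST}.

\begin{lemma}\label{lem:nor}
\Clip{} remains PPAD-hard if every equation is either $z=1$ or $z=\clip{1-x-y}$ with $x,y,z$ distinct variables.
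\end{lemma}

\begin{proof}
Two variables equal to $1$ produce the constant $0$, and with it the negation $1-x$. Double negation makes copies, which we use to keep variables distinct. We then have
\[
\clip{x+y}=1-\clip{1-x-y},\qquad \clip{x-y}=\clip{1-(1-x)-y},
\]
and the equation $h=\clip{x-h}$ forces $h=x/2$.

Given $L$, let $2^e$ be the least power of two exceeding the sum of the absolute values of its coefficients. Split $L/2^e=L^+-L^-$ according to the signs of the coefficients, so that $L^\pm\in[0,1]$. Expanding the coefficients in binary writes $L^\pm$ as a sum of polynomially many terms $x/2^j$, where $x$ is a variable or $1$. So halving and addition compute $L^\pm$ exactly. Finally, $e$ clipped doublings turn $\clip{L^+-L^-}$ into $\clip{L}$.
\end{proof}

A digraph is \emph{clique-acyclic} if no clique contains a directed cycle of one-way arcs. A \emph{strong fractional kernel} is a nonnegative vertex weighting $f$ in which every clique weighs at most $1$ and, for each vertex $v$, some clique among $v$ and its in-neighbours weighs at least $1$.

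\begin{corollary}
Finding a strong fractional kernel is PPAD-hard in clique-acyclic digraphs whose cliques have at most three vertices.
\end{corollary}

\begin{proof}
Take a system as in Lemma~\ref{lem:nor}, with a vertex for each variable. For each equation $z=\clip{1-x-y}$, add four new vertices and the arcs
\[
x\to u_1\to u_4\to z,\qquad y\to u_2\to u_3\to z,\qquad u_3\to u_4.
\]
The only triangles are the sets $\{u_3,u_4,z\}$, and they are acyclic.

In a strong fractional kernel, $f(v)$ equals $1$ minus the largest weight of a clique of in-neighbours of $v$. So $f(z)=1$ for each equation $z=1$. For the other equations, $f(u_1)=1-f(x)$, $f(u_3)=f(y)$ and $f(u_4)=1-\max(f(u_1),f(u_3))$. Hence $f(z)=1-f(u_3)-f(u_4)=\clip{1-f(x)-f(y)}$, and $f$ solves the system.
\end{proof}

Aharoni and Holzman \cite{AH} obtain such kernels from a Scarf instance whose rows are the maximal cliques, with $B$ a $0/1$ matrix and $b$ all ones. So \Scarf{} is hard for these instances too.

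In the \emph{fractional stable paths problem} \cite{HW}, each node ranks a list of permitted paths to a destination $D$, and we must give these paths nonnegative weights $w$. A node has two kinds of constraints. Its paths weigh at most $1$ in total. Also, for each path $Q$ from another node to $D$, its paths ending in $Q$ weigh at most $w(Q)$ in total. The weights are \emph{stable} if every permitted path occurs in a tight constraint of its node in which no lower-ranked path has positive weight.

\begin{corollary}
The fractional stable paths problem is PPAD-hard.
\end{corollary}

\begin{proof}
We apply to Lemma~\ref{lem:nor} the construction that \cite{Kintali} credits to Haxell and Wilfong. Each variable $z$ is a node with the path $zD$. If $z=\clip{1-x-y}$, the node also has the paths $zxD$ and $zyD$, both ranked above $zD$.

Take stable weights. The path $zD$ occurs only in the constraint of the first kind, so that constraint is tight. This settles the equations $z=1$. For the others, if $w(zD)>0$, stability forces $w(zxD)=w(xD)$ and $w(zyD)=w(yD)$. If $w(zD)=0$, then $1=w(zxD)+w(zyD)\le w(xD)+w(yD)$. In both cases $w(zD)=\clip{1-w(xD)-w(yD)}$.
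\end{proof}

\section{Conclusion and Open Problems}

We proved that \Scarf{} is PPAD-complete by a cycle of three reductions that begins and ends at \EOL{}. Lemma~\ref{lem:label} does not mention Scarf's lemma, so it may also shorten other proofs that start from a planar Sperner problem. We close with two questions.
\begin{itemize}
\item Is there a formula like \eqref{eq:theta} for undirected graphs, giving a proof without path routing that the planar Tucker problem is PPA-hard?
\item Our grid is exponentially fine. Can a similar formula replace the high-dimensional embeddings used to prove hardness at constant precision?
\end{itemize}

\end{document}
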